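\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Matching method for Einstein-Dirac equations]
{Matching method for particlelike solutions of the Einstein-Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the static, spherically symmetric Einstein-Dirac equations for two fermions in a singlet state have a particlelike solution for every frequency slightly below the mass, and that these solutions form a smooth branch issuing from the ground state of Choquard's equation. We match solutions regular at the origin with solutions decaying at infinity. This leaves two equations in two real unknowns, and a sign argument shows that their Jacobian is invertible.
\end{abstract}

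\maketitle

\section{Introduction}

This paper is concerned with localized states of two Dirac particles of mass $m$ held together by their own gravitational field. Such states were computed numerically by Finster, Smoller and Yau \cite{FSY}. They are known to exist when the frequency $\omega$ is close to $m$, and our purpose is to prove this by elementary means.

In the model of \cite{FSY}, the metric is $T^{-2}dt^2-A^{-1}dr^2-r^2d\Omega^2$ and the two wave functions are
\[
\psi_j=e^{-i\omega t}\,\frac{T^{1/2}}{r}\begin{pmatrix}\Phi_1e_j\\ i\Phi_2\sigma^re_j\end{pmatrix},\qquad j=1,2.
\]
Here $e_1,e_2$ is the standard basis of $\mathbb C^2$, $\sigma^r$ is the radial Pauli matrix, and $A,T,\Phi_1,\Phi_2$ are real functions of $r$. The Einstein-Dirac equations reduce to
\begin{align}
\sqrt A\,\Phi_1'&=\frac1r\Phi_1-(\omega T+m)\Phi_2,\label{ed1}\\
\sqrt A\,\Phi_2'&=(\omega T-m)\Phi_1-\frac1r\Phi_2,\label{ed2}\\
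rA'&=1-A-16\pi\omega T^2(\Phi_1^2+\Phi_2^2),\label{ed3}\\
2rA\frac{T'}{T}&=A-1-16\pi\omega T^2(\Phi_1^2+\Phi_2^2)\label{ed4}\\
&\qquad+\frac{32\pi}{r}T\Phi_1\Phi_2+16\pi mT(\Phi_1^2-\Phi_2^2).\nonumber
\end{align}
We call a solution on $(0,\infty)$ \emph{particlelike} if $A$ and $T$ are continuous and positive on $[0,\infty)$, if
\begin{equation}\label{origin}
\Phi_1=O(r),\qquad\Phi_2=O(r^2),\qquad A=1+O(r^2)\qquad\text{as }r\to0,
\end{equation}
and if
\begin{equation}\label{infinity}
\lim_{r\to\infty}T=1,\qquad\lim_{r\to\infty}\frac r2(1-A)<\infty,\qquad
0<\int_0^\infty(\Phi_1^2+\Phi_2^2)\frac{T}{\sqrt A}\,dr<\infty.
\end{equation}

The existence of small solutions was proved by Bird \cite{Bird} with Schauder's fixed point theorem, as reported in \cite{RN}. Rota Nodari \cite{RN}, following an idea of Ounaies \cite{Oun}, and Stuart \cite{Stu} obtained them as perturbations of the ground state of Choquard's equation. Both treat the whole system as one equation between function spaces built on Sobolev spaces. They check its differentiability and invert its linearization with the help of Lenzmann's nondegeneracy theorem \cite{Len}. We give another proof of the main result of \cite{RN}, in the following form.

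\begin{thm}\label{th:main}
There is $\delta_0\in(0,\frac12)$ such that, whenever $0<m-\omega<2m\delta_0$, the equations \eqref{ed1}--\eqref{ed4} have a particlelike solution. Moreover $\Phi_1>0$ on $(0,\infty)$, and $\Phi_1,\Phi_2$ decay exponentially.
\end{thm}

We also perturb the Choquard ground state, but we work directly with the differential equations and take the quotient $\Phi_2/\Phi_1$ as an unknown. On a bounded interval the system is then a Volterra equation, and near infinity it is a fixed point equation for a contraction. Both are solved in the supremum norm, and only a $2\times2$ matrix remains to be inverted. No Sobolev or Hardy inequality, theory of the Dirac operator, compact operator or nondegeneracy theorem is needed. Apart from the implicit function theorem, we quote only Lieb's theorem \cite{Lieb} that the Choquard ground state exists.

The ingredients have a history. Matching is a classical device, and the integral equations near infinity are those of Lyapunov and Perron. The quotient is the relativistic counterpart of the Riccati variable used for Choquard's equation in \cite{CSV}. Lemma \ref{lem:linear} is a first order version of Lenzmann's argument for radial nondegeneracy \cite{Len}, and its sign argument is the linearized form of the no-crossing lemma of \cite{CSV}. Stuart \cite[Section 2]{Stu} already remarks that Lenzmann's theorem can be bypassed by prescribing the potential at the origin and changing the time coordinate afterwards; here $\omega$ remains prescribed.

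Section \ref{sec:matching} contains a more precise statement and the proof. Its first subsection changes variables, and its second constructs and matches the two families of solutions.

\section{Matching method for Einstein-Dirac equations}\label{sec:matching}

By Lieb's theorem \cite{Lieb}, Choquard's equation
\begin{equation}\label{choquard}
-\Delta u+u=\Bigl(\frac1{4\pi|\cdot|}*u^2\Bigr)u\qquad\text{in }\mathbb R^3
\end{equation}
has a smooth, positive, radial, nonincreasing solution $u_0\in H^1(\mathbb R^3)$, called the ground state. In the units of \cite{RN} it corresponds to the triple
\begin{gather*}
\varphi_0(s)=\frac{s\,u_0(\sqrt{2m}\,s)}{\sqrt{4\pi m}},\qquad
\chi_0=\frac1{2m}\Bigl(\frac{\varphi_0}{s}-\varphi_0'\Bigr),\\
\tau_0(s)=8\pi m\int_0^\infty\frac{\varphi_0(t)^2}{\max(s,t)}\,dt.
\end{gather*}
As in \cite{RN}, let $X_\varphi$ and $X_\chi$ consist of the functions $\varphi$ and $\chi$ for which $\varphi(|\xi|)/|\xi|$ and $\chi(|\xi|)\sigma^re_1/|\xi|$ belong to $H^1(\mathbb R^3)$. Let $X_\tau$ consist of the functions $\tau$ with $\tau'\in L^1(0,\infty)$ and $\tau(\infty)=0$. The norms are
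\begin{equation}\label{norms}
\begin{gathered}
\|\varphi\|_{X_\varphi}^2=4\pi\int_0^\infty\Bigl(\varphi^2+\Bigl(\varphi'-\frac\varphi s\Bigr)^2\Bigr)ds,\qquad
\|\tau\|_{X_\tau}=\int_0^\infty|\tau'|\,ds,\\
\|\chi\|_{X_\chi}^2=4\pi\int_0^\infty\Bigl(\chi^2+\Bigl(\chi'-\frac\chi s\Bigr)^2+\frac{2\chi^2}{s^2}\Bigr)ds.
\end{gathered}
\end{equation}
These spaces serve only to state the next result, which contains \cite[Theorem 2.1]{RN}.

\begin{thm}\label{th:branch}
Fix $m>0$ and let $\varepsilon=m-\omega$. The solutions of Theorem \ref{th:main} can be chosen of the form
\[
\Phi_1(r)=\sqrt\varepsilon\,\varphi_\varepsilon(\sqrt\varepsilon\,r),\qquad
\Phi_2(r)=\varepsilon\,\chi_\varepsilon(\sqrt\varepsilon\,r),\qquad
T(r)=1+\varepsilon\,\tau_\varepsilon(\sqrt\varepsilon\,r),
\]
where $\varepsilon\mapsto(\varphi_\varepsilon,\chi_\varepsilon,\tau_\varepsilon)$ is a $C^\infty$ map from $[0,2m\delta_0)$ to $X_\varphi\times X_\chi\times X_\tau$ whose value at $\varepsilon=0$ is $(\varphi_0,\chi_0,\tau_0)$.
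\end{thm}

\subsection{Rescaling}

Set $\delta=(m-\omega)/(2m)$ and $x=2m\sqrt\delta\,r$. From now on primes denote derivatives in $x$. We look for functions $u,z,\mu,V$ of $x$ and put
\begin{equation}\label{ansatz}
\Phi_1=\sqrt{\frac{\omega\delta}{4\pi m^2}}\;xu,\qquad
\Phi_2=\sqrt\delta\,z\Phi_1,\qquad
A=1-\frac{4\delta\mu}{x},\qquad
T=\frac m\omega(1+2\delta V).
\end{equation}
We abbreviate
\[
B=A^{-1/2},\qquad W=1+2\delta V,\qquad P=V+(1+\delta V)z^2-\frac{2z}{x}.
\]
Since $\omega T-m=2m\delta V$ and $\omega T+m=2m(1+\delta V)$, equations \eqref{ed1} and \eqref{ed2} say that $p=xu$ and $q=xzu$ satisfy
\begin{equation}\label{pq}
p'=B\bigl(u-(1+\delta V)q\bigr),\qquad q'=B(Vp-zu).
\end{equation}
Equation \eqref{ed3} becomes $\mu'=W^2(p^2+\delta q^2)$. The left side of \eqref{ed4} is $4\delta xAV'/W$, and its right side is
\[
A-1-16\pi T\Bigl((\omega T-m)\Phi_1^2+(\omega T+m)\Phi_2^2-\frac2r\Phi_1\Phi_2\Bigr)
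=-\frac{4\delta\mu}{x}-8\delta^2WPp^2.
\]
Hence, for $\delta>0$, the functions \eqref{ansatz} solve \eqref{ed1}--\eqref{ed4} provided that $A,W>0$ and
\begin{equation}\label{system}
\left\{
\begin{aligned}
u'&=\Bigl(\frac{B-1}{x}-B(1+\delta V)z\Bigr)u,& z'&=BP,\\
\mu'&=W^2(1+\delta z^2)x^2u^2,& V'&=-\frac WA\Bigl(\frac{\mu}{x^2}+2\delta WPxu^2\Bigr).
\end{aligned}
\right.
\end{equation}
This system does not contain $m$ and makes sense for $\delta$ of either sign. The condition $T(\infty)=1$ reads $V(\infty)=-1$. For $\delta=0$ the system is
\begin{equation}\label{limit}
u'=-zu,\qquad z'=V+z^2-\frac{2z}{x},\qquad\mu'=x^2u^2,\qquad V'=-\frac{\mu}{x^2}.
\end{equation}
The radial form of \eqref{choquard} shows that \eqref{limit} is solved by $u_0$ together with
\[
z_0=-\frac{u_0'}{u_0}\ge0,\qquad\mu_0(x)=\int_0^xs^2u_0^2\,ds,\qquad
V_0(x)=-1+\int_0^\infty\frac{s^2u_0^2}{\max(x,s)}\,ds.
\]

\begin{lem}\label{lem:ground}
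The function $\mu_0$ is bounded, and $V_0\to-1$, $z_0\to1$, $x^2u_0\to0$ as $x\to\infty$.
\end{lem}

\begin{proof}
Since $u_0\in L^2(\mathbb R^3)$, $\mu_0$ is bounded and $0\le V_0+1\le\mu_0(\infty)/x$. Fix $\eta\in(0,1)$. By the second equation of \eqref{limit}, there is $\gamma>0$ such that, for all large $x$,
\[
z_0'\le-\gamma\quad\text{if }z_0\le1-\eta,\qquad\qquad z_0'\ge\gamma z_0^2\quad\text{if }z_0\ge1+\eta.
\]
In the first case $z_0$ would later become negative, and in the second it would blow up at a finite point. Both are impossible, so $z_0\to1$. The logarithmic derivative of $x^2u_0$ is $2/x-z_0$, which tends to $-1$; hence $x^2u_0\to0$.
\end{proof}

We now write \eqref{system} in two ways, one for each end of the half-line.

\emph{Near the origin} we use $Y=(u,z,k,V)$ with $k=\mu/x^2$, so that $A=1-4\delta xk$. The system takes the form
\begin{equation}\label{inner}
u'=F_1,\qquad(x^2z)'=x^2F_2,\qquad(x^2k)'=x^2F_3,\qquad V'=F_4,
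\end{equation}
where, with $\Gamma=(B-1)/x=4\delta k/(A+\sqrt A)$,
\begin{align*}
F_1&=\bigl(\Gamma-B(1+\delta V)z\bigr)u,&F_2&=B\bigl(V+(1+\delta V)z^2\bigr)-2\Gamma z,\\
F_3&=W^2(1+\delta z^2)u^2,&F_4&=-WA^{-1}\bigl(k+2\delta W(xP)u^2\bigr).
\end{align*}
As $xP$ is a polynomial, the $F_j$ are smooth functions of $(\delta,x,Y)$ wherever $A>0$, including at $x=0$.

\emph{Near infinity} we use $Z=(g,z,\mu,V)$ with $g=x^2u$, and we put $h=1/x$, so that $A=1-4\delta h\mu$. The system takes the form
\begin{equation}\label{outer}
g'+g=G_1,\qquad z'-2z=G_2,\qquad\mu'=x^{-2}G_3,\qquad V'=x^{-2}G_4,
\end{equation}
where
\begin{align*}
G_1&=\bigl(1+h+hB-B(1+\delta V)z\bigr)g,&G_2&=BP-2z,\\
G_3&=W^2(1+\delta z^2)g^2,&G_4&=-WA^{-1}\bigl(\mu+2\delta WPhg^2\bigr).
\end{align*}
The $G_j$ are smooth functions of $(\delta,h,Z)$ wherever $A>0$, including at $h=0$.

We write $Y_0$ and $Z_0$ for the ground state in these variables. The function $Y_0$ is continuous on $[0,\infty)$, and $Z_0$ is bounded by Lemma \ref{lem:ground}.

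\subsection{The branch generated by the Choquard ground state}

Let $C_b(I)$ be the space of bounded continuous vector functions on an interval $I$, normed by the largest supremum of the components. We use the following consequence of Taylor's formula.
\begin{itemize}
\item[$(*)$] If $F$ is smooth on an open subset of $\mathbb R^n$ and $f_0\in C_b(I)$ takes its values in a compact part of that set, then $f\mapsto F\circ f$ is smooth near $f_0$ in $C_b(I)$, with derivative $\dot f\mapsto DF(f)\dot f$.
\end{itemize}
In the next two lemmas we apply $(*)$ to $f=(\delta,x,Y)$ and to $f=(\delta,1/x,Z)$, at the ground state, where $A=1$.

\begin{lem}\label{lem:inner}
Let $R>0$. For $(\delta,a,b)$ near $(0,u_0(0),V_0(0))$, the system \eqref{inner} has a solution $Y\in C_b([0,R])$ with $u(0)=a$ and $V(0)=b$, which depends smoothly on $(\delta,a,b)$ and equals $Y_0$ at the base point.
\end{lem}

\begin{proof}
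For continuous $Y$ the problem is equivalent to
\begin{equation}\label{volterra}
\begin{aligned}
u&=a+\int_0^xF_1\,ds,&\qquad z&=\int_0^x\frac{s^2}{x^2}F_2\,ds,\\
k&=\int_0^x\frac{s^2}{x^2}F_3\,ds,&V&=b+\int_0^xF_4\,ds.
\end{aligned}
\end{equation}
By $(*)$ the right side is smooth in $(\delta,a,b,Y)$. The kernels are bounded by $1$, so its derivative $K$ with respect to $Y$ at the ground state satisfies $|K\dot Y(x)|\le C\int_0^x|\dot Y|\,ds$. Thus $\|K^n\|\le(CR)^n/n!$, the operator $1-K$ is invertible, and the implicit function theorem applies.
\end{proof}

\begin{lem}\label{lem:outer}
Let $R$ be large enough. For $(\delta,c,d)$ near $(0,g_0(R),\mu_0(R))$, the system \eqref{outer} has a solution $Z\in C_b([R,\infty))$ with $g(R)=c$, $\mu(R)=d$ and $V(\infty)=-1$, which depends smoothly on $(\delta,c,d)$ and equals $Z_0$ at the base point.
\end{lem}

\begin{proof}
For $Z$ near $Z_0$ in $C_b([R,\infty))$ the problem is equivalent to
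\begin{equation}\label{perron}
\begin{aligned}
g&=ce^{R-x}+\int_R^xe^{s-x}G_1\,ds,&\qquad z&=-\int_x^\infty e^{2(x-s)}G_2\,ds,\\
\mu&=d+\int_R^xG_3\,\frac{ds}{s^2},&V&=-1-\int_x^\infty G_4\,\frac{ds}{s^2}.
\end{aligned}
\end{equation}
The four integral operators have norms at most $1$, $\frac12$, $\frac1R$, $\frac1R$, so by $(*)$ the right side is smooth in $(\delta,c,d,Z)$. At $\delta=0$,
\[
(G_1,G_2,G_3,G_4)=\bigl((1-z+2h)g,\ \ V+z^2-2z-2hz,\ \ g^2,\ \ -\mu\bigr).
\]
Along the ground state, the $\ell^1$ norms of the gradients $\nabla_ZG_j$ are therefore
\[
|1-z_0+2h|+g_0,\qquad1+2|z_0-1-h|,\qquad2g_0,\qquad1.
\]
By Lemma \ref{lem:ground} they tend to $0,1,0,1$ as $x\to\infty$. So for large $R$ the derivative of the right side of \eqref{perron} with respect to $Z$ has norm at most $\frac23$ at the ground state, and the implicit function theorem applies.
\end{proof}

To match the two families we need the linearization of \eqref{limit} at the ground state. Denote variations by dots, and put $w=\dot u/u_0$ and $\rho=x^2u_0^2$. Since $\rho'=2(1/x-z_0)\rho$, the linearized system is
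\begin{equation}\label{linear}
w'=-\dot z,\qquad(\rho\dot z)'=\rho\dot V,\qquad\dot\mu'=2\rho w,\qquad\dot V'=-\frac{\dot\mu}{x^2}.
\end{equation}
Call a solution on $(0,\infty)$ \emph{regular} if $w$, $\dot z$, $\dot\mu/x^2$ and $\dot V$ extend continuously to $x=0$.

\begin{lem}\label{lem:linear}
A regular solution of \eqref{linear} with $\rho\dot z\to0$ and $\dot V\to0$ at infinity vanishes identically.
\end{lem}

\begin{proof}
We first show that a regular solution with $w(0)=0$ and $\rho\dot z\to0$ vanishes. Suppose that $\dot V(0)\neq0$; changing sign, we may take $\dot V(0)>0$. Let $[0,L)$ be the largest interval on which $\dot V>0$. Integrating \eqref{linear} from the origin, we find successively
\[
\dot z>0,\qquad w<0,\qquad\dot\mu<0,\qquad\dot V'>0\qquad\text{on }(0,L).
\]
Hence $L=\infty$. But then $\rho\dot z$ is positive and increasing, and cannot tend to $0$. So $\dot V(0)=0$. It follows that $\dot Y=(u_0w,\dot z,\dot\mu/x^2,\dot V)$ satisfies $\dot Y=K\dot Y$ on every bounded interval, with $K$ as in the proof of Lemma \ref{lem:inner}. Thus $\dot Y=0$.

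Next, \eqref{limit} is invariant under the scaling
\[
(u,z,\mu,V)(x)\longmapsto(\kappa^2u,\kappa z,\kappa\mu,\kappa^2V)(\kappa x).
\]
Differentiating at $\kappa=1$ gives the regular solution
\[
w_*=2-xz_0,\quad\dot z_*=x(V_0+z_0^2)-z_0,\quad\dot\mu_*=\mu_0+x\rho,\quad\dot V_*=2V_0-\frac{\mu_0}{x}
\]
of \eqref{linear}. It has $w_*(0)=2$, and $\rho\dot z_*\to0$, $\dot V_*\to-2$ at infinity by Lemma \ref{lem:ground}. Given a solution as in the statement, subtract $w(0)/2$ times this one. The difference vanishes by the first step. Comparing the limits of $\dot V$ at infinity gives $w(0)=0$, so the given solution vanishes too.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:branch}]
Fix $R$ as in Lemma \ref{lem:outer}, and put $a_0=u_0(0)$, $b_0=V_0(0)$. For $(\delta,a,b)$ near $(0,a_0,b_0)$, let $Y^-$ be the solution of Lemma \ref{lem:inner}. Let $Z^+$ be the solution of Lemma \ref{lem:outer} with $c=R^2u^-(R)$ and $d=R^2k^-(R)$. The two have the same $u$ and $\mu$ at $R$. They therefore join into a solution of \eqref{system} on $(0,\infty)$ as soon as the smooth function
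\[
H(\delta,a,b)=\bigl(z^+(R)-z^-(R),\ V^+(R)-V^-(R)\bigr)\in\mathbb R^2
\]
vanishes. We have $H(0,a_0,b_0)=0$.

Let $(\dot a,\dot b)$ be in the kernel of the $2\times2$ matrix $\partial_{(a,b)}H(0,a_0,b_0)$. Differentiate \eqref{volterra} and \eqref{perron} in this direction. The derivatives of $Y^-$ and $Z^+$ give solutions of \eqref{linear} on $(0,R]$ and $[R,\infty)$ which agree at $R$, hence a regular solution on $(0,\infty)$. Its components $\dot z$ and $\dot\mu$ are bounded, so $\rho\dot z\to0$ and $\dot V=\int_x^\infty\dot\mu\,s^{-2}ds\to0$. By Lemma \ref{lem:linear} it vanishes, and its values at the origin give $\dot a=\dot b=0$. The matrix is thus invertible, and the implicit function theorem gives smooth functions $a(\delta)$, $b(\delta)$, $|\delta|<\delta_0$, equal to $a_0,b_0$ at $\delta=0$, with $H(\delta,a(\delta),b(\delta))=0$.

It remains to read off the properties of these solutions, decreasing $\delta_0$ if necessary. The functions $\mu/x$ and $V$ are bounded uniformly in $\delta$, so $A,W\ge\frac12$, and \eqref{ansatz} solves \eqref{ed1}--\eqref{ed4} for $0<\delta<\delta_0$. By \eqref{volterra}, $z$ and $k$ are $O(x)$ at the origin, which gives \eqref{origin}. The function $u$ is positive, because it solves a linear homogeneous first order equation and $u(0)>0$. For small $\delta$ the quotient $u'/u$ is uniformly close to $-z_0$, so it is below $-\frac12$ for large $x$. As $z$ is bounded, $\Phi_1$ and $\Phi_2$ decay exponentially. Finally $V(\infty)=-1$, and $\frac r2(1-A)=\sqrt\delta\,\mu/m$ is increasing and bounded. This gives \eqref{infinity} and proves Theorem \ref{th:main}.

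For Theorem \ref{th:branch}, note that $\delta=\varepsilon/(2m)$ and that \eqref{ansatz} means
\[
\varphi_\varepsilon(s)=\sqrt{\frac{\omega}{8\pi m^3}}\,p(x),\quad
\chi_\varepsilon(s)=\sqrt{\frac{\omega}{16\pi m^4}}\,q(x),\quad
\tau_\varepsilon(s)=\frac{1+V(x)}{\omega},\quad x=\sqrt{2m}\,s.
\]
At $\varepsilon=0$ these formulas give $(\varphi_0,\chi_0,\tau_0)$. By \eqref{pq}, \eqref{inner} and \eqref{outer}, the quantities
\[
(1+x)\bigl(p,\ q,\ p/x,\ q/x,\ p',\ q'\bigr)\qquad\text{and}\qquad(1+x)^2V'
\]
are smooth functions of $(\delta,x,Y^-)$ on $[0,R]$ and of $(\delta,h,Z^+)$ on $[R,\infty)$. By $(*)$ they depend smoothly on $\delta$ in the supremum norm. Hence $p,q,p/x,q/x,p',q'$ depend smoothly on $\delta$ in $L^2(0,\infty)$, and $V'$ does so in $L^1(0,\infty)$. In view of \eqref{norms}, this proves Theorem \ref{th:branch}.
\end{proof}

As in \cite{RN,Stu}, the value of the integral in \eqref{infinity} has not been prescribed. By \eqref{ansatz}, it takes the value $1/(4\pi)$ required in \cite{FSY} exactly when
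\[
m^2=\frac{\sqrt\delta}{2}\int_0^\infty(p^2+\delta q^2)\,WB\,dx.
\]
The right side depends on $\delta$ alone, so each $\delta\in(0,\delta_0)$ yields a normalized solution for one value of $m$.

\end{document}
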